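\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\n}{\nabla}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf On stable solutions of a prescribed mean curvature equation in Lorentz-Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stable entire solutions, of arbitrary sign and growth, of
$$\n\cdot\left[\frac{\n u}{\sqrt{1-|\n u|^2}}\right]+|u|^{p-1}u=0\quad\hbox{in }\RN,\qquad N\ge2,\ p>1.$$
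For the Laplacian and for the Euclidean mean curvature operator, stable solutions vanish below the Joseph-Lundgren exponent, hence for every $p$ if $N\le10$. We show that this Liouville theorem is false in Lorentz-Minkowski space, where a new critical exponent appears: there are sign-changing global minimizers of linear growth whenever $N+p\ge3+2\sqrt2$, in particular for every $p>1$ if $N\ge5$.\\
The threshold is sharp in the plane, without symmetry assumptions, and in every dimension among doubly radial solutions.\\
We also prove that the Joseph-Lundgren exponent remains the threshold for positive solutions and for solutions of sublinear growth, and we describe the blow-downs of all entire solutions.
\end{abstract}

\section*{Introduction}

This paper deals with the equation
\begin{equation}\label{P}\tag{${\cal P}$}
\M u+|u|^{p-1}u=0\quad\hbox{in }\RN,\qquad \M u:=\n\cdot\left[\frac{\n u}{\sqrt{1-|\n u|^2}}\right],
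\end{equation}
where $N\ge2$ and $p>1$. Solutions are of class $C^2$ and satisfy $|\n u|<1$ at each point. The operator $\M$ gives the mean curvature of a spacelike graph in Lorentz-Minkowski space, and it is the operator of Born-Infeld electrostatics. The energy associated with \eqref{P} is
$$\E(u;\Omega)=\int_\Omega\Big(1-\sqrt{1-|\n u|^2}-\frac{|u|^{p+1}}{p+1}\Big)dx.$$
A solution is a {\it global minimizer} if in every ball it minimizes $\E$ among the $1$-Lipschitz functions with the same boundary values. It is {\it stable} if the second variation of $\E$ is nonnegative, that is, if
\begin{equation}\label{eq:stab}
p\int|u|^{p-1}\varphi^2\le\int\A\n\varphi\cdot\n\varphi
\end{equation}
for every compactly supported Lipschitz function $\varphi$, where
$$w=(1-|\n u|^2)^{-1/2},\qquad\A=wI+w^3\,\n u\otimes\n u.$$
Global minimizers are stable.

The study of \eqref{P} began with Bonheure, De Coster and Derlet \cite{BDD}, who found radial solutions of finite energy for $p>2^*-1=\frac{N+2}{N-2}$. Azzollini \cite{A}, whose paper is our starting point, proved that there is no radial ground state for $p<2^*-1$, that there are infinitely many for $p>2^*-1$, and that sign-changing radial solutions exist for every $p$ and vanish at infinity. Recently Ma, Wu, Wu and Yu \cite{MWWY} excluded all positive solutions for $p\le2^*-1$, and showed for every $p$ that positive solutions are universally bounded. Luo \cite{L} treated the uniqueness of positive solutions of finite energy. The critical exponent in all these results is that of the Lane-Emden equation $-\Delta u=|u|^{p-1}u$.

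For that equation, the basic classification theorem without assumptions on sign, symmetry or growth is due to Farina \cite{F}: stable solutions vanish if $p$ is less than the Joseph-Lundgren exponent $p_{JL}$ \cite{JL}, that is, if
\begin{equation}\label{eq:JL}
N<2+\frac4{p-1}\Big(p+\sqrt{p(p-1)}\Big).
\end{equation}
This holds for all $p>1$ when $N\le10$. There is an analogous theorem for the $m$-Laplacian \cite{DFSV}, and Xu \cite{X} has proved Farina's statement for the Euclidean mean curvature operator. We know of no corresponding result for \eqref{P}, and the answer turns out to be different.

Given $m,n\ge1$ with $m+n=N$, write $x=(x',x'')\in\R^m\times\R^n$, $s=|x'|$, $t=|x''|$. We call a function of $(s,t)$ {\it doubly radial}. Here are our two main theorems.

\begin{theorem}\label{th:1}
Let $N+p\ge3+2\sqrt2$ and $|m-n|\le1$. Then \eqref{P} has a doubly radial solution which is a global minimizer and satisfies
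$$u(x)=s\cos\alpha_0-t\sin\alpha_0+O(1/|x|)\quad\hbox{as }|x|\to\infty,$$
for some $\alpha_0\in\,]0,\pi/2[$. If $m=n$, then $\alpha_0=\pi/4$.
\end{theorem}

\begin{theorem}\label{th:2}
Let $N+p<3+2\sqrt2$ and let $u$ be a stable solution of \eqref{P}. If $N=2$, or if $u$ is doubly radial for some $m,n$, then $u\equiv0$.
\end{theorem}

So nontrivial stable solutions exist in the plane if and only if $p\ge1+2\sqrt2$, and they exist for every $p>1$ if $N\ge5$. We leave undecided only the ranges $N=3$, $p<2\sqrt2$ and $N=4$, $p<2\sqrt2-1$, for solutions that are not doubly radial.

The next theorem shows that both the change of sign and the linear growth are essential.

\begin{theorem}\label{th:3}
Let $p<p_{JL}$ and let $u$ be a stable solution of \eqref{P}. If $u$ does not change sign, or if $u(x)=o(|x|)$ at infinity, then $u\equiv0$.
\end{theorem}

The exponent cannot be increased, because for $p>p_{JL}$ the small ground states of \cite{A} are stable (Remark \ref{re:JL}). Our last theorem does not require stability. A {\it blow-down} of $u$ is a locally uniform limit of $u(Rx)/R$ along a sequence $R\to\infty$.

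\begin{theorem}\label{th:4}
Every solution of \eqref{P} satisfies $\limsup_{|x|\to\infty}|u(x)|/|x|<1$. Each of its blow-downs $U$ is positively homogeneous of degree one, and $|U|=\dist(\cdot,\{U=0\})$.
\end{theorem}

Let us explain where the new exponent comes from. At large heights the graph of a solution is almost lightlike, and \eqref{P} is approximated by the Monge-Kantorovich system (compare \cite{EG})
\begin{equation}\label{eq:MK}
-\n\cdot(W\n U)=|U|^{p-1}U,\qquad|\n U|=1,\qquad W\ge0.
\end{equation}
The signed distance from a suitable Simons-Lawson cone solves this system. The radial part of its second variation is a multiple of $\int_0^\infty(\zeta'^2r^\kappa-\kappa\zeta^2r^{\kappa-2})\,dr$, where $\kappa=N+p$. By Hardy's inequality this form is nonnegative exactly when $\kappa\ge3+2\sqrt2$.

The plan of the proof of Theorem \ref{th:1}, trapping minimizers between barriers on the two sides of a cone, comes from minimal surfaces \cite{BDG,HS} and the Allen-Cahn equation \cite{LWW}; see also \cite{CT} for saddle solutions. Our barriers are obtained by bending ruled lightlike hypersurfaces. In Theorem \ref{th:2} the difficulty is the term $w^3$ in \eqref{eq:stab}, which is not controlled under blow-down. We remove it by a test function generated by a special conformal transformation of spacetime. Theorem \ref{th:4} rests on a monotonicity formula in the spirit of Weiss \cite{W}, set on Lorentzian balls as in \cite{BS}.

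Section \ref{se:pre} contains the basic estimates and identities, and Section \ref{se:asy} the proof of Theorem \ref{th:4}. Theorem \ref{th:3} is proved in Section \ref{se:sub}, and Theorems \ref{th:2} and \ref{th:1} in Section \ref{se:main}.

Throughout, $f(u)=|u|^{p-1}u$, $\kappa=N+p$ and $\kappa_*=3+2\sqrt2$. The letters $c,C$ denote positive constants, and $a\asymp b$ means $ca\le b\le Ca$. By Schauder theory solutions are of class $C^3$, and local bounds on $u$ and $w$ give local $C^3$ bounds.

\section{Basic estimates and identities}\label{se:pre}

The first lemma is a gradient estimate of a known type \cite{B,MWWY}. We include the short proof.

\begin{lemma}\label{le:grad}
Let $u$ solve the equation in $\overline{B_R}$, with $|u|\le M$ there and $u\le u(0)+\theta R$ on $\partial B_R$, where $0<\theta<1$. Then $w(0)\le C(N,p,M,R,\theta)$.
\end{lemma}
\begin{proof}
Let $g$ be the metric of the graph, $II$ its second fundamental form and $\lambda$ the largest modulus of a principal curvature. We use the standard formulas
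$$\Delta_gu=-wf(u),\quad\Delta_gx=-wf(u)\n u,\quad\Delta_gw=|II|^2w-f'(u)(w^2-1),$$
and $|\n w|_g\le\lambda w$. Since $|II|^2\ge(1+\frac1N)\lambda^2-f(u)^2$, they give $\Delta_g\log w\ge\frac1N|\n\log w|_g^2-Cw$.

Put $\theta'=\frac{1+\theta}2$, $\epsilon=\frac{(\theta'-\theta)R}3$ and
$$\tau=u-u(0)+\epsilon-\theta'\big(\sqrt{\epsilon^2+|x|^2}-\epsilon\big).$$
Then $\tau(0)=\epsilon$, $\tau\le C$, $\tau<0$ on $\partial B_R$ and $|\Delta_g\tau|\le Cw^2$. Moreover $|\n\tau|_g\ge w|\n u\cdot\n\tau|\ge cw$ where $w\ge w_0(\theta)$. At a maximum point of $\tau_+^Kw$,
$$0\ge\Big(\frac{K^2}N-K\Big)\frac{|\n\tau|_g^2}{\tau^2}-\frac{CKw^2}\tau-Cw.$$
For a large fixed $K$ this forces $w\le w_0$ at that point, and the estimate follows.
\end{proof}

\begin{lemma}\label{le:int}
If $u$ is a solution, $R<R'$, $0<\theta<1$ and $|u|\le\theta(R'-R)$ on $\partial B_{R'}$, then $\int_{B_R}w\le C(\theta)\int_{B_{R'}}(1+|u|^{p+1})$.
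\end{lemma}
\begin{proof}
Test the equation in $B_{R'}$ with $\sgn(u)\big(|u|-\theta(|x|-R)_+\big)_+$. Then use that $w(|\n u|^2-\theta|\n u|)\ge cw-C$, and that $w=1$ a.e.\ on $\{u=0\}$.
\end{proof}

With a solution $u$ we associate the functions
$$h=u-x\cdot\n u,\qquad q=|x|^2-u^2,\qquad\varrho=q+2uh.$$
Observe that $(|x|-|u|)^2\le\varrho\le(|x|+|u|)^2$.

\begin{lemma}\label{le:conf}
Let $u$ be stable, with $\limsup_{|x|\to\infty}|u|/|x|<1$. Let $\eta$ be Lipschitz with compact support in $[0,\infty[$, and $\psi(y)=\int_y^\infty\eta'^2$. Then
\begin{equation}\label{eq:conf}
\int f'(u)\eta(\varrho)^2\le2\int\psi(\varrho)\big[Nw+(p+1)|u|^{p+1}-pf(u)h\big].
\end{equation}
\end{lemma}
\begin{proof}
We have $\n\varrho=2\big(x-(x\cdot\n u)\n u\big)+2u\n h$, so $\A\n\varrho=2wx+2u\A\n h$. From $\n h=-D^2u\,x$ we get $\A\n h=-(x\cdot\n)(w\n u)$, and hence
$$\n u\cdot\A\n h=-x\cdot\n w,\qquad\n\cdot(\A\n h)=f(u)+f'(u)\,x\cdot\n u.$$
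Therefore the terms $x\cdot\n w$ cancel in the divergence of $\A\n\varrho$:
$$\n\cdot(\A\n\varrho)=2\big[Nw+(p+1)|u|^{p+1}-pf(u)h\big].$$
Take $\varphi=\eta(\varrho)$ in \eqref{eq:stab}. The right side is $-\int\A\n\varrho\cdot\n[\psi(\varrho)]$, and we integrate by parts.
\end{proof}

\section{Asymptotic behaviour of entire solutions}\label{se:asy}

\begin{lemma}\label{le:mono}
If $u$ is a solution and $u(0)=0$, then $|u|\le\theta|x|$ in $\RN$ for some $\theta<1$, and $\int_{B_R}wh^2=o(R^{\kappa+3})$ as $R\to\infty$.
\end{lemma}
\begin{proof}
For $|x|\ge1$ we have $|u|\le|x|-c$, so $q\ge c|x|$. Let $\phi(y)=(4-y)_+^2$ and
$$E_1(R)=\int\frac1w\,\phi\Big(\frac q{R^2}\Big)dx,\qquad E_2(R)=\int\!\!\int_0^{u(x)}f(y)\,\phi\Big(\frac{|x|^2-y^2}{R^2}\Big)dy\,dx.$$
The inner integral in $E_2$ is homogeneous of degree $p+1$ in $(x,u,R)$. Euler's relation and an integration by parts give $RE_2'=(\kappa+1)E_2-\int f(u)h\,\phi(q/R^2)$. By direct computation, the field $Y=x/w-hw\n u$ satisfies
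\begin{equation}\label{eq:Y}
\n\cdot Y=N/w+f(u)h,\qquad Y\cdot\n q=2(q/w+wh^2).
\end{equation}
Testing the first identity with $\phi(q/R^2)$, we obtain
$$\frac d{dR}\frac{E_1+E_2}{R^{\kappa+1}}=-\frac{(p+1)E_1}{R^{\kappa+2}}-\frac2{R^{\kappa+4}}\int\Big|\phi'\Big(\frac q{R^2}\Big)\Big|wh^2.$$
Thus $\int_1^\infty R^{-\kappa-4}\int_{B_R}wh^2\,dx\,dR<\infty$, which gives the second assertion. Also $E_2(R)\le CR^{\kappa+1}$ for $R\ge1$.

Now let $R^2=q(x_0)\ge1$, and suppose that $M=|u(x_0)|\ge R$, say with $u(x_0)>0$. Put $e=x_0/|x_0|$ and consider the spacetime region $\{(x,y):-R/8\le y\le-|x-Re|\}$. It has volume $cR^{N+1}$, and $|x|^2-y^2\le2R^2$ on it. The Lorentz boost taking $(Re,0)$ to $(x_0,M)$ preserves both properties. The image lies in the past of $(x_0,M)$, hence below the graph of $u$, and at heights at least $\frac78M-\frac18|x_0|\ge\frac M2$. So $E_2(R)\ge cM^pR^{N+1}$, whence $M\le CR$.

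We have shown that $u^2\le Cq$ for large $|x|$. On bounded sets this follows from $|\n u|<1$, and it is equivalent to the first assertion.
\end{proof}

Set $u_R(x)=u(Rx)/R$ and $w_R(x)=R^{-p-1}w(Rx)$, and define $h_R,q_R,\varrho_R$ from $u_R$. Then
\begin{equation}\label{eq:resc}
-\n\cdot(w_R\n u_R)=f(u_R),\qquad w_R(1-|\n u_R|^2)\le R^{-p-1}.
\end{equation}
Translating $u$ does not change its blow-downs.

\begin{lemma}\label{le:bal}
Let $u\ge-\theta|x|$ be a solution, with $\theta<1$, and let $U$ be a blow-down of $u$. For a compact set $K$ put
$$K^-=\{x:\ U(y)-U(x)=|y-x|\hbox{ for some }y\in K\}.$$
Then $\int_{K^-}f(U)\le0$. In particular, a solution which does not change sign is $o(|x|)$.
\end{lemma}
\begin{proof}
Let $V(x)=\max_{y\in K}(U(y)-|x-y|)$, so that $V\le U$ and $K^-=\{V=U\}$. For $0<\epsilon<1$, the function $(V+\epsilon-u_R)_+$ is supported in a fixed ball. We use it to test \eqref{eq:resc}. Since $w_R\n u_R\cdot(\n V-\n u_R)\le R^{-p-1}$, in the limit we get $\int f(U)(V+\epsilon-U)_+\le0$. Divide by $\epsilon$ and let $\epsilon\to0$. If $u\ge0$, the inclusion $K\subset K^-$ then gives $U\equiv0$.
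\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
By Lemma \ref{le:bal} we may assume that $u$ vanishes somewhere, say at the origin. Lemma \ref{le:mono} gives the first assertion. By Lemma \ref{le:int}, $w_R$ is bounded in $L^1_{loc}$, so Lemma \ref{le:mono} and the Cauchy-Schwarz inequality yield
\begin{equation}\label{eq:wh}
w_Rh_R\to0\quad\hbox{in }L^1_{loc}.
\end{equation}
Rescaling the first identity in \eqref{eq:Y}, we see that $f(u_R)h_R\to0$ in distributions. Hence $f(U)(U-x\cdot\n U)=0$ a.e., and $U$ is homogeneous.

If $K$ is a small closed ball in $\{U>0\}$, then $K^-$ meets $\{U<0\}$ by Lemma \ref{le:bal}. So $U(y)=\dist(y,\{U=0\})$ for some $y\in K$. We conclude by continuity and by applying the same argument to $-u$.
\end{proof}

On $\{U\ne0\}$ we have $|\n u_R|\le1=|\n U|$ a.e., so there the gradients converge strongly in $L^2_{loc}$. Along the sequence defining $U$ we therefore have
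\begin{equation}\label{eq:uh}
u_Rh_R\to0\quad\hbox{in }L^1_{loc}.
\end{equation}

\section{Stable solutions of sublinear growth}\label{se:sub}

In this section $u$ is a stable solution with $u(x)=o(|x|)$.

\begin{lemma}\label{le:bdd}
The functions $u$ and $w$ are bounded.
\end{lemma}
\begin{proof}
Fix $\bar x$ and $\epsilon\in\,]0,1/5]$, and move the origin to a maximum point of $|u(x)|-\epsilon|x-\bar x|$. Then $M=|u(0)|\ge|u(\bar x)|$, and $|u|\le\epsilon(R+|x|)$ for all $R\ge M/\epsilon$. Put $I(R)=\int_{B_R}|u|^{p-1}$.

Apply \eqref{eq:conf} with $\eta=1$ on $[0,4R^2]$, $\eta=0$ beyond $9R^2$, and $\eta$ affine in between. Then $\psi(\varrho)\le CR^{-2}$, and this function is supported in $B_{4R}$. Using Lemma \ref{le:int} we find
$$I(R)\le\frac C{R^2}\int_{B_{8R}}\big(1+|u|^{p+1}+R|u|^p\big)\le CR^{N-2}+C\epsilon I(8R),$$
where $C=C(N,p)$. Fix $\epsilon$ so that $C\epsilon\,8^{\kappa-1}\le\frac12$. Since $I(R)=O(R^{\kappa-1})$, iteration gives $I(R)\le CR^{N-2}$ for $R\ge M/\epsilon$. On the other hand $|u|\ge M/2$ in $B_{M/2}$. So $M^{\kappa-1}\le CM^{N-2}$, that is, $M\le C$. The bound on $w$ follows from Lemma \ref{le:grad}.
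\end{proof}

Next we show that the region where $\M$ differs appreciably from $\Delta$ is negligible at large scales. A related counting argument, based on a different identity, is used in \cite{MWWY}. Write $[g]_R=\sup_y|B_R|^{-1}\int_{B_R(y)}|g|$, and note that $[g]_{2R}\le C[g]_R$.

\begin{lemma}\label{le:core}
As $R\to\infty$, we have $[\,|\n u|^3]_R\le o(1)\,[\,|\n u|^2]_R$.
\end{lemma}
\begin{proof}
Let $S=|\n u|^2\,|\n(\n u/|\n u|)|^2$ where $\n u\ne0$, and $S=0$ elsewhere. Test $-\n\cdot(\A\n u_{x_i})=f'(u)u_{x_i}$ with $u_{x_i}\eta^2$, sum over $i$, and compare with \eqref{eq:stab} for $\varphi=|\n u|\eta$. Since $I\le\A\le CI$, this gives the Sternberg-Zumbrun inequality \cite{SZ,FSV}
\begin{equation}\label{eq:SZ}
\int S\eta^2\le C\int|\n u|^2|\n\eta|^2.
\end{equation}

We claim that for each $\delta>0$ there is $r>0$ such that $\int_{B_r(y)}S\ge1/r$ whenever $|\n u(y)|\ge\delta$. Otherwise, translates of $u$ converge in $C^2_{loc}$ to a nonconstant stable solution $v$ which is locally one-dimensional on $\{\n v\ne0\}$. Choose a point where $v\ne0$ and $\n v\ne0$. By connectedness, $(v,\n v)$ is constant on the hyperplane through that point orthogonal to $\n v$. Hence $\int_{B_R}|v|^{p-1}\ge cR^{N-1}$ for large $R$, whereas \eqref{eq:stab} bounds this integral by $CR^{N-2}$. This proves the claim.

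By the claim, Fubini's theorem and \eqref{eq:SZ}, for $R\ge2r$ the set $B_R(y)\cap\{|\n u|\ge\delta\}$ has measure at most $C_\delta R^{-2}\int_{B_{2R}(y)}|\n u|^2$. So $[\,|\n u|^3]_R\le(\delta+C_\delta R^{-2})[\,|\n u|^2]_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
By Lemma \ref{le:bal}, $u=o(|x|)$ in both cases. Suppose $u\not\equiv0$ and put $M(R)=[u^2]_R^{1/2}$. Test the equation with $u\eta^2$ and \eqref{eq:stab} with $u\eta$. As $p>1$ and $w^3-w\le C|\n u|$, we get
$$\int\big(|\n u|^2+|u|^{p+1}\big)\eta^2\le C\int u^2|\n\eta|^2+C\int|\n u|^3\eta^2.$$
By Lemma \ref{le:core}, for large $R$,
\begin{equation}\label{eq:cacc}
\big[\,|\n u|^2+|u|^{p+1}\big]_R\le CR^{-2}M(R)^2.
\end{equation}
H\"older's inequality then gives $R^2M(R)^{p-1}\le C$. In particular $RM(R)^{p-1}\to0$, so we can choose $R_k\to\infty$ with $RM(R)^{p-1}\le2R_kM(R_k)^{p-1}$ for all $R\ge R_k$.

Choose $y_k$ so that $v_k(x)=u(y_k+R_kx)/M(R_k)$ has mean square at least $1/2$ on $B_1$. Along a subsequence $\lambda_k=R_k^2M(R_k)^{p-1}\to\lambda\ge0$. By \eqref{eq:cacc}, $|\n v_k|^2+\lambda_k|v_k|^{p+1}$ is bounded in $L^1_{loc}$. So we may assume that $v_k\to v\not\equiv0$ weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$, and that $\lambda_kf(v_k)\to\lambda f(v)$ in $L^1_{loc}$. The rescaled coefficients $w$ and $\A$ are bounded and tend locally in measure to $1$ and $I$. Thus $v$ is a stable weak solution of $-\Delta v=\lambda f(v)$.

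By the choice of $R_k$, $[v^2]_R\to0$ as $R\to\infty$. So $v$ is not harmonic, $\lambda>0$, and $v\in L^{p+1}_{loc}$.

We finish with Farina's argument \cite{F}, truncated because $v$ is only a weak solution. By \eqref{eq:JL} there is $\beta\ge1$ with $\beta^2<p(2\beta-1)$ and $N<2+\frac{4\beta}{p-1}$. Let $g(y)=y\min(|y|,k)^{\beta-1}$ and $G(y)=\int_0^yg'^2$. Then $yG\le\frac{\beta^2}{2\beta-1}g^2$ and $|G|\le C|g|g'$. Testing the equation with $G(v)\eta^2$ and stability with $g(v)\eta$, we obtain
$$\int|g(v)|^{2+\frac{p-1}\beta}\eta^2\le\int|v|^{p-1}g(v)^2\eta^2\le C\int g(v)^2|\n\eta|^2.$$
Take for $\eta$ a high power of a cut-off function for $B_R\subset B_{2R}$. By H\"older's inequality the left side is at most $CR^{N-2-4\beta/(p-1)}$, which tends to $0$. So $v\equiv0$, a contradiction.
\end{proof}

\begin{remark}\label{re:JL}
Let $p>p_{JL}$, and let $u$ be the radial solution with small $u(0)=\xi>0$. By \cite{A} it is a ground state, and $1\le w\le1+\xi^{p+1}$. The functions $X=-rwu'/u$ and $Y=r^2u^{p-1}$ satisfy
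$$rX'=Y-(N-2)X+X^2/w,\qquad rY'=Y\big(2-(p-1)X/w\big).$$
For the Lane-Emden equation ($w\equiv1$), the corresponding orbit tends to a hyperbolic sink and satisfies $\sup pY<(N-2)^2/4$ \cite{JL,GNW}. For small $\xi$ this inequality persists. Indeed, after rescaling $r$, our orbit follows the Lane-Emden one into a neighbourhood of the sink, and a Lyapunov function keeps it there. Since $\A\ge I$, Hardy's inequality shows that $u$ is stable.
\end{remark}

\section{Stable solutions of linear growth: the two cases}\label{se:main}

\subsection{Case $N+p<3+2\sqrt2$: nonexistence result}

Let $U$ be a blow-down of a solution $u$, and let $Q=|x|^2-U^2\asymp|x|^2$. By homogeneity there are constants $I_0,I_1$ such that, for all $r>0$,
$$\int_{\{Q<r^2\}}f'(U)=\frac{I_0\,r^{\kappa-1}}{\kappa-1},\qquad\int_{\{Q<r^2\}}|U|^{p+1}=\frac{I_1\,r^{\kappa+1}}{\kappa+1}.$$

\begin{lemma}\label{le:up}
If $u$ is stable, then $I_0\le\frac{(\kappa-1)^2}4I_1$.
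\end{lemma}
\begin{proof}
We may assume $u(0)=0$. Let $\eta\in C_c^\infty(]0,\infty[)$. Inequality \eqref{eq:conf} holds for $u_R,w_R,h_R,\varrho_R$, with integrands supported in a fixed ball. Test \eqref{eq:resc} with $u_R\psi(q_R)$, noting that $\n u_R\cdot\n q_R=2u_R(1-|\n u_R|^2)-2h_R$. Together with \eqref{eq:wh}, this gives
$$\lim\int\psi(\varrho_R)w_R=\lim\int\psi(q_R)w_R=\int\psi(Q)|U|^{p+1}.$$
The other terms pass to the limit by \eqref{eq:uh}, and we obtain
$$\int f'(U)\eta(Q)^2\le2(\kappa+1)\int\psi(Q)|U|^{p+1}.$$
With $\zeta(r)=\eta(r^2)$, this reads $I_0\int_0^\infty\zeta^2r^{\kappa-2}dr\le I_1\int_0^\infty\zeta'^2r^\kappa dr$. We conclude by the optimality of the constant in Hardy's inequality.
\end{proof}

\begin{lemma}\label{le:low}
If $N=2$, or if $U$ is doubly radial, then $I_0\ge\kappa I_1$.
\end{lemma}
\begin{proof}
We work in the plane in the first case and in the quadrant $s,t\ge0$ in the second. By Theorem \ref{th:4}, each point where $U\ne0$ is joined to $\{U=0\}\setminus\{0\}$ by a segment on which $U$ has slope one. This segment is orthogonal to the half-line $\R_+e$, $|e|=1$, on which it ends. Orient $e^\perp$ suitably, and let $[-a,b]\ni0$ be the maximal interval of values of $z$ for which
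$$U\big(r(e+ze^\perp)\big)=rz\qquad(r>0).$$
It is bounded because $|U|\le\theta|x|$. The sectors obtained in this way have disjoint interiors and cover $\{U\ne0\}$.

In such a sector $Q=r^2$ and $dx=c\,r^{N-1}J(z)\,dr\,dz$. Here $J=1$ in the first case, and $J=s^{m-1}t^{n-1}$, evaluated at $r=1$, in the second. So it suffices to prove that
\begin{equation}\label{eq:ray}
\int_{-a}^bf'(z)J\,dz\ge\kappa\int_{-a}^b|z|^{p+1}J\,dz.
\end{equation}

In the second case, a segment of slope one in $\RN$ cannot cross $\{s=0\}$ or $\{t=0\}$ transversally. Indeed $U$ is differentiable at its interior points, and by symmetry the gradient would be tangent to that subspace.

Suppose for instance that $b>0$. Apply Lemma \ref{le:bal} to $K=\{1\le r\le1+\epsilon,\ rz=b'\}$, where $0<b'<b$. Then $K^-=\{1\le r\le1+\epsilon,\ -ar\le rz\le b'\}$. Letting $\epsilon\to0$ and $b'\to b$ gives $\int_{-a}^bfJ\le0$. Hence $a>0$, and the same argument for $-u$ yields
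\begin{equation}\label{eq:bal}
\int_{-a}^bf(z)J\,dz=0.
\end{equation}

In the first case \eqref{eq:bal} means $a=b$. Each component of $\{U\ne0\}$ is symmetric about its bisector, so each of our sectors is adjacent on both sides to congruent ones. Thus the plane is tiled by an even number of them, each of opening $2\arctan b<\pi$. There are at least four, so $b\le1$, which is \eqref{eq:ray}.

In the second case, $e$ is interior to the quadrant because $a,b>0$. At $r=1$, a positive multiple of $st$ has the form $\Pi(z)=1+c_1z-z^2$, and $(\Pi J)'=(c_2-Nz)J$, with $c_1,c_2\in\R$. By \eqref{eq:bal},
$$0\le\big[f\,\Pi J\big]_{-a}^b=\int_{-a}^bf'J\,dz-(p+N)\int_{-a}^b|z|^{p+1}J\,dz.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Since $3<\kappa<\kappa_*$, we have $(\kappa-1)^2<4\kappa$. By the two lemmas every blow-down of $u$ vanishes, so $u=o(|x|)$. As $N\le4$, Theorem \ref{th:3} applies.
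\end{proof}

\subsection{A lightlike barrier}

From now on $\kappa\ge\kappa_*$ and $\iota:=m-n\in\{-1,0,1\}$. We shall construct a supersolution of \eqref{eq:MK} whose gradient lines are segments joining the two axes of the quadrant $s,t\ge0$.

For $\tau\in[-1,1]$ and $Z\in\,]-1,1[$ put $j(\tau)=(1+\tau)^{m-1}(1-\tau)^{n-1}$ and
$$P_0(Z)=-\int_{-1}^1f(\tau-Z)j\,d\tau,\qquad P_1(Z)=\int_{-1}^1f(\tau-Z)\,\tau j\,d\tau.$$
The increasing function $P_0$ has a unique zero $Z_0=Z_{m,n}$, and $P_1(Z_0)>0$. The decreasing function $P_1-P_0$ vanishes at $Z_1=Z_{m+1,n}>Z_0$. So $A=P_0/P_1$ is defined in a neighbourhood of $[Z_0,Z_1]$, and it maps this interval onto $[0,1]$.

Integration by parts with $((1-\tau^2)j)'=(\iota-N\tau)j$ gives
$$(1-Z^2)P_0'=\kappa P_1+(\iota-pZ)P_0.$$
Also $P_1'=pP_0-ZP_0'$. Therefore $A$ is smooth and
\begin{equation}\label{eq:ric}
(1-Z^2)A'=p(1-A^2)+(1+ZA)(N+\iota A)>0.
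\end{equation}
If $m=n$, then $Z_0=0$, and $(N+1)Z$ solves \eqref{eq:ric} with $p$ replaced by $1$. By comparison, $0<Z_{n+1,n}\le\frac1{2n+1}$. Since $Z_{n,m}=-Z_{m,n}$, we conclude that
\begin{equation}\label{eq:range}
[Z_0,Z_1]\subset[0,\tfrac13],\quad[0,1],\quad[-\tfrac1N,0]\qquad\hbox{for }\iota=0,\ 1,\ -1\hbox{ respectively}.
\end{equation}

Given a function $\theta(b)$, define
$$\beta=\frac{p(\theta^2-b^2)+(\theta+Zb)(N\theta+\iota b)}{(\theta-b\theta')(1-b^2)},\qquad\Gamma=(1-\theta)(1+\beta)-2(1+Zb).$$
The assumption $\kappa\ge\kappa_*$ enters through the next lemma. Set $\mu=\sqrt2-1$, so that $\mu^2=1-2\mu=1/\kappa_*$.

\begin{lemma}\label{le:alg}
Let $\theta=b+\mu(1-b)^2+\epsilon(b^{1/8}-2b)$, with $\epsilon>0$ small enough. Then $b/\theta$ is increasing on $[0,1]$ and equals $1$ at some $b_1<1$. Moreover $\Gamma\ge c\,b^{1/8}$ on $[0,b_1]\times[Z_0,Z_1]$.
\end{lemma}
\begin{proof}
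The first assertion holds because $\theta-b\theta'=\mu(1-b^2)+\frac78\epsilon b^{1/8}>0$ and $\theta(1)<1$.

Consider first $\epsilon=0$ and $0<b<1$. Then $\theta=\mu(1+\mu b+b^2)$ and $1-\theta=\mu(1-b)(\sqrt2+b)$. Hence $(1-b)(1+b)^2\,\Gamma=D:=D_1+ZbD_2$, where
\begin{align*}
D_1&=(\sqrt2+b)\big[\mu(1-b^2)^2+\kappa(\theta^2-b^2)+Nb^2+\iota\theta b\big]-2(1-b)(1+b)^2,\\
D_2&=(\sqrt2+b)(N\theta+\iota b)-2(1-b)(1+b)^2.
\end{align*}
Both are nondecreasing in $\kappa$, $N$ and $\iota$, regarded as independent parameters. Expanding them for $\kappa=\kappa_*$ and rounding the coefficients, we find
$$\begin{array}{c|l|l}
(N,\iota)&D_1&D_2\\ \hline
(2,0)&\ge b(0.58-0.69b+0.68b^2)&\ge-0.83-0.69b+3.5b^2\\
(3,1)&\ge b(0.58-0.69b+0.68b^2)&\ge-0.25\\
(3,-1)&\ge0.07b^2+0.92b^3+2.4b^4&\le-0.24-1.44b+3.28b^2+3.25b^3
\end{array}$$
(the constant term of $D_1$ vanishes exactly, and so does its linear term in the last row). In particular $D_1>0$ in all cases. As $D$ is affine in $Z$, to prove $D>0$ it remains to check the nonzero endpoints in \eqref{eq:range}.
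\begin{itemize}
\item If $\iota=0$ and $Z=\frac13$, then $D\ge b(0.3-0.92b+1.8b^2)>0$.
\item If $\iota=1$ and $Z=1$, then $D\ge b(0.33-0.69b+0.68b^2)>0$.
\item If $\iota=-1$, $N=3$ and $Z=-\frac13$, then $D\ge0.08b+0.55b^2-0.18b^3>0$.
\item If $\iota=-1$, $N\ge5$ and $Z=-\frac1N$, then $\kappa\ge6=\kappa_*+\mu^2$ and $ZD_2\ge-(\sqrt2+b)\theta$. Comparison with the last row gives
$$D\ge(\sqrt2+b)\big[\mu^2\theta^2-\theta b+(2-\mu^2)b^2\big]>0,$$
because $4\mu^2(2-\mu^2)>1$.
\end{itemize}

Now let $\epsilon>0$. As $b\to0$, uniformly in $Z$ and in small $\epsilon$, the perturbation changes $\Gamma$ by
$$\epsilon b^{1/8}\big[\kappa(1-2\mu)-1+\tfrac18\kappa(1-\mu)+o(1)\big],$$
and $\kappa(1-2\mu)\ge1$. This proves the estimate on an interval $[0,b']$ independent of $\epsilon$. For $b\le b_1$ close to $1$ we have $1-\theta\ge c(1-b)$, and the numerator of $\beta$ is at least $c$. So $(1-\theta)\beta\ge c/(1-b+\epsilon)$. Hence $\Gamma\ge1$ on $[b'',b_1]$, with $b''<1$ independent of small $\epsilon$. On $[b',b'']$ we conclude by continuity in $\epsilon$.
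\end{proof}

Fix such a function $\theta$, and define $Z,X,a$ as functions of $b$ by
$$A(Z)=\frac b\theta,\qquad X=\frac{Z+b}{1+Zb},\qquad\frac ba=1-\frac{2(1+Zb)}{1+\beta}=\theta+\frac\Gamma{1+\beta}.$$
We use them on $[0,b_0]$, where $b_0<1$ is slightly larger than $b_1$. By Lemma \ref{le:alg} we can choose $b_0$ so that
\begin{equation}\label{eq:a}
b\le a<1,\qquad A-a\ge c\,b^{9/8},\qquad Z(b_0)>Z_1.
\end{equation}
From \eqref{eq:ric} we get
\begin{equation}\label{eq:der}
\frac{dZ}{db}=\frac{1-Z^2}{\beta(1-b^2)},\qquad\frac{dX}{db}=\frac{(1-X^2)(1+\beta)}{\beta(1-b^2)}.
\end{equation}
Let a dot denote $\partial_\sigma$, and define $b(\sigma)$ for $\sigma\ge0$ by
$$b(0)=b_0,\qquad\dot X=-\frac{2a(1-X^2)}{1-aX}.$$
Then $\dot b/b$ is a negative smooth function of $b^{1/8}$. At $b=0$ it equals $-\gamma$, where $\gamma=\frac{2\kappa\mu}{\kappa\mu-1}$. So all the $\sigma$-derivatives of $Z,X,a$ are bounded and, with $l=e^\sigma$,
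\begin{equation}\label{eq:rate}
b\asymp l^{-\gamma},\qquad2<\gamma\le2+\sqrt2.
\end{equation}
The definition of $a$ can be written as $\frac{2(1-Z^2)}{1+\beta}=1-XZ-\frac{X-Z}a$. With \eqref{eq:der}, this gives
\begin{equation}\label{eq:kin}
Z+\dot Z=X+\tfrac12\dot X.
\end{equation}

Define $\alpha(\sigma)\in\,]0,\pi/2[$ by $\cos2\alpha=-X$. It decreases to the angle $\alpha_0$ given by $\cos2\alpha_0=-Z_0$, and $\alpha-\alpha_0\asymp b$. For $\sigma\ge0$ and $|\tau|\le1$ put
$$s=l(1+\tau)\cos\alpha,\qquad t=l(1-\tau)\sin\alpha,\qquad V=l(\tau-Z).$$
For fixed $\sigma$ this describes a segment $\Sigma_\sigma$, which cuts a triangle $T_\sigma$ off the quadrant. We have
$$\frac{\dot s}s=\frac{1+a}{1-aX},\qquad\frac{\dot t}t=\frac{1-a}{1-aX},\qquad\frac{\partial(s,t)}{\partial(\tau,\sigma)}=l^2\sin2\alpha\,\frac{1+a\tau}{1-aX}.$$
So the segments foliate the complement of $T_0$, and there $V$ is a smooth function of $(s,t)$. We identify subsets of the quadrant, and functions on it, with the corresponding objects in $\RN$. Set
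$$U=s\cos\alpha_0-t\sin\alpha_0,\qquad J=(1+a\tau)j(\tau).$$

\begin{lemma}\label{le:null}
We have $(V_s,V_t)=(\cos\alpha,-\sin\alpha)$ and $V-U\asymp lb$. Moreover
\begin{equation}\label{eq:slack}
c\,l^{-3.9}\le-\int_{-1}^1f(\tau-Z)J\,d\tau\le Cl^{-2}.
\end{equation}
\end{lemma}
\begin{proof}
Clearly $V_\tau=s_\tau\cos\alpha-t_\tau\sin\alpha$. By \eqref{eq:kin},
$$\dot s\cos\alpha-\dot t\sin\alpha=l\big(\tau-X-\tfrac12\dot X\big)=\dot V.$$
This identifies the gradient, and it follows that $-\partial_\sigma(V-U)\asymp lb$. As $V-U=O(lb)\to0$, integration from infinity gives $V-U\asymp lb$. The middle term in \eqref{eq:slack} equals $P_1(A-a)$. The bounds follow from \eqref{eq:a} and \eqref{eq:rate}, since $\frac98(2+\sqrt2)<3.9$.
\end{proof}

\subsection{Case $N+p\ge3+2\sqrt2$: existence result}

We now turn $V$ into a family of spacelike supersolutions. They will be compared with $\hat U(x)=U(\hat s,\hat t\,)$, where
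$$\hat s^2=s^2+m^2(|x|\sin\alpha_0)^{-2p},\qquad\hat t^2=t^2+n^2(|x|\cos\alpha_0)^{-2p}.$$

\begin{proposition}\label{pr:bar}
There are $\lambda_0>0$ and functions $\bar u_\lambda(x)$, jointly continuous in $\lambda\ge\lambda_0$ and $x\in\RN$, such that
\begin{enumerate}
\item no local solution of $\M u+f(u)=0$ touches $\bar u_\lambda$ from below;
\item $\bar u_\lambda>\hat U$ for $|x|\ge1$;
\item $\bar u_\lambda\to+\infty$ locally uniformly as $\lambda\to\infty$, and $\bar u_{\lambda_0}=U+O(1/|x|)$ at infinity.
\end{enumerate}
\end{proposition}
\begin{proof}
We shall take $\bar u_\lambda(x)=\lambda\bar v(x/\lambda)$, where $\bar v$ is glued from functions satisfying
\begin{equation}\label{eq:super}
\Lambda^{-1}\M v+f(v)<0,\qquad\Lambda=\lambda^{p+1}.
\end{equation}
All constants below are independent of $\sigma$ and of $\Lambda$, and $\Lambda$ is large.

\medskip
{\it Step 1: the flux.} Put $\delta=l^{-2}$ and
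$$S=c_1\Big(\frac{\delta^2}{1+\tau+\delta}+\frac{\delta^2}{1-\tau+\delta}\Big)+c_2(\sigma),$$
where $c_2$ is determined by $\int_{-1}^1(f(\tau-Z)+S)J\,d\tau=0$. By \eqref{eq:slack}, for a small constant $c_1>0$ we have $c_2\ge0$ and $S\le C\delta$. The functions $S$ and $S_\tau$ are bounded, together with their $\sigma$-derivatives. Define
$$W=-\frac{l^{p+1}}J\int_{-1}^\tau\big(f(\cdot-Z)+S\big)J,\qquad\chi=\frac l2\int_Z^\tau W^{-2}.$$
Then $W\asymp l^{p+1}(1-\tau^2)$. For $c_1=0$ this holds because $f(\cdot-Z)+c_2$ is increasing with zero mean and $(Z,a)$ ranges in a compact set. It persists for small $c_1$. By construction
\begin{equation}\label{eq:W}
\n\cdot(W\n V)=\frac{(JW)_\tau}{lJ}=-f(V)-l^pS,\qquad2\n V\cdot\n\chi=W^{-2}.
\end{equation}

To make estimates near a given segment $\Sigma_\sigma$, we dilate spacetime by $1/l$, and rescale $W$ and $\chi$ accordingly. Then $\Lambda^{-2}$ is replaced by
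\begin{equation}\label{eq:eps}
\eps=\Lambda^{-2}l^{-2p-2}\le\Lambda^{-2}\delta^2,
\end{equation}
and the coordinates $(\sigma,\tau)$ are uniformly regular. The estimates in Steps 2--4 refer to this dilated picture. In it, on any region $|\tau|\le\hbox{const}<1$, the functions $W$ and $\chi$ are bounded in $C^2$, and in every $C^k$ away from $\tau=Z$. This is seen by using $\tau-Z$ as the variable of integration. Fix $\tau_1,\tau_2$ with $\max|Z|<\tau_1<\tau_2<1$.

\medskip
{\it Step 2: away from the axes.} On $|\tau|\le\tau_2$ we use $V-\Lambda^{-2}\chi$. More generally, suppose that in the dilated picture
\begin{equation}\label{eq:exp}
v=V-\eps\chi+O(\eps^2)\quad\hbox{in }C^2.
\end{equation}
By \eqref{eq:W}, $1-|\n v|^2=\eps(W^{-2}+O(\eps))$ in $C^1$. So $\sqrt\eps\,\M v=\n\cdot(W\n V)+O(\eps)$. Since $S\ge c\delta^2$, inequality \eqref{eq:super} follows from \eqref{eq:W} and \eqref{eq:eps}.

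\medskip
{\it Step 3: near the axes.} Consider a neighbourhood of $\{\tau\le-\tau_1\}$. Let $d=l(1+\tau)=s/\cos\alpha$ be the arclength along $\Sigma_\sigma$, and put $\omega=W/d$ and $\Xi=-2d\chi>0$. We define
\begin{equation}\label{eq:round}
v(s,t)=V(r,t),\qquad\hbox{where }r>0\hbox{ solves }\ r^2-\Lambda^{-2}\Xi(r,t)=s^2.
\end{equation}

Write $J=d^{m-1}\hat J$, with $\hat J$ smooth and positive. Then
$$\omega(\sigma,d)=-\int_0^1\big(f(V)+l^pS\big)(\sigma,yd)\,\frac{\hat J(\sigma,yd)}{\hat J(\sigma,d)}\,y^{m-1}dy.$$
So in the dilated picture $\omega\asymp1$, and $\omega,\omega_d$ are bounded together with their $\sigma$-derivatives. On the axis, $m\omega=(t\sin\alpha_0)^p+O(\delta)$.

By \eqref{eq:W}, $\Xi-d\,\Xi_d=\omega^{-2}$, and hence $\Xi_{dd}=-(\omega^{-2})_d/d$. Integrating this identity and its $\sigma$-derivatives, we find at the point $(r,t)$
\begin{equation}\label{eq:Xi}
\begin{gathered}
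|\n\Xi|\le C(1+|\log r|),\qquad|D^2\Xi|\le C/r,\\
\Xi=m^2(t\sin\alpha_0)^{-2p}+O\big(\delta+r(1+|\log r|)\big).
\end{gathered}
\end{equation}
Also $\Xi\asymp1$. So \eqref{eq:round} has a unique solution $r$, and $r\ge c\sqrt\eps$. By the implicit function theorem $v$ is of class $C^2$ in $x$, also across $\{s=0\}$. Where $s\asymp1$ we have $r=s+\eps\Xi/(2s)+O(\eps^2)$ in $C^2$, which gives \eqref{eq:exp}.

We compute $\M v$ in spacetime, with height variable $u$. Through $u=V(r,t)$, the pair $(r,\sigma)$ gives coordinates in the $(t,u)$-plane, where $\sigma$ labels the segment through $(r,t)$. By Lemma \ref{le:null}, $\partial_r=(-\tan\alpha,\sec\alpha)$ and $\partial_\sigma$ is parallel to $(1,-\sin\alpha)$. Hence
$$dt^2-du^2=-dr^2+G^2d\sigma^2.$$
Here $G\,d\sigma$ is the distance between neighbouring segments, so $Gt^{n-1}$ equals $\hat J$ up to a factor depending only on $\sigma$.

The graph of $v$ is the zero set of $\phi=r^2-s^2-\eps\Xi$. With $\bar\n$, $\langle\cdot,\cdot\rangle$ and $\Box$ referring to the Lorentzian metric,
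\begin{gather*}
\langle\bar\n\phi,\bar\n\phi\rangle=-4(\phi+\eps H),\qquad H:=\omega^{-2}-\tfrac\eps4\langle\bar\n\Xi,\bar\n\Xi\rangle,\\
-\Box\phi=2+2m+2r\,\partial_r\log\hat J+\eps\,\Box\Xi.
\end{gather*}
On the graph $H\asymp1$, so the graph is spacelike. Its mean curvature is the divergence of the future unit field $-\bar\n\phi/(2\sqrt{\phi+\eps H})$. Using \eqref{eq:Xi} and $r\ge c\sqrt\eps$, we obtain
\begin{align*}
\sqrt\eps\,\M v&=\frac1{2\sqrt H}\Big(-\Box\phi-2+\frac{\langle\bar\n\phi,\bar\n H\rangle}{2H}\Big)\\
&=m\omega+r\omega\,\partial_r\log\hat J+r\omega_r+O(\eps/r)=\frac{(JW)_d}J+O(\eps/r).
\end{align*}
The right side is evaluated at $(r,t)$, where $V$ takes exactly the value $v(s,t)$. So \eqref{eq:W} gives
$$\sqrt\eps\,\M v+f(v)\le-\frac{c\,\delta^2}{r+\delta}+\frac{C\eps}r<0,$$
because, by \eqref{eq:eps},
$$\frac{\eps(r+\delta)}{r\delta^2}\le\frac\eps{\delta^2}+\frac{C\sqrt\eps}\delta\le\frac C\Lambda.$$

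On $\{\tau\ge\tau_1\}$ we apply the same construction to $-V$ and $-\chi$, with $(s,m)$ and $(t,n)$ exchanged, and then change the sign back. Again $\sqrt\eps\,\M v=\n\cdot(W\n V)+O(\eps/r)$, so \eqref{eq:super} holds. We join the three functions by a fixed partition of unity in $\tau$, with transitions in $\tau_1\le|\tau|\le\tau_2$. This preserves \eqref{eq:exp} there. We obtain a $C^2$ function $v$ which satisfies \eqref{eq:super} outside $T_0$ and tends uniformly to $V$ as $\Lambda\to\infty$.

\medskip
{\it Step 4: comparison with $\hat U$.} In the dilated picture, $\lambda^{-1}\hat U(\lambda x)$ becomes $U(\hat s,\hat t\,)$, where now $\hat s^2=s^2+\eps m^2(|x|\sin\alpha_0)^{-2p}$, and similarly for $\hat t$. Near $\{s=0\}$ we have $\hat t=t+O(\eps)$ and, by \eqref{eq:Xi},
$$|r-\hat s|\le|r^2-\hat s^2|/r\le C\big(\eps|\log\eps|+\sqrt\eps\,\delta\big).$$
The other axis is treated in the same way, and away from the axes all corrections are $O(\eps)$. By Lemma \ref{le:null}, \eqref{eq:rate} and \eqref{eq:eps},
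$$v-U(\hat s,\hat t\,)\ge cb-C\big(\eps|\log\eps|+\sqrt\eps\,\delta\big)\ge c\,l^{-2-\sqrt2}-C\Lambda^{-1}l^{-3.5}>0.$$
Also $|v-U|\le C(b+\sqrt\eps)\le Cl^{-2}$, which means $v=U+O(1/|x|)$ before the dilation.

\medskip
{\it Step 5: the triangle.} Let $y_\sigma=(0,t_\sigma)$ be the endpoint of $\Sigma_\sigma$ on $\{s=0\}$. Let $\rho$ be the distance from $y_0$ in the quadrant, and $V_0=V(y_0)+\rho$. Then $V_0=V$ on $\Sigma_0$, and $V_0\ge U+c$ everywhere, since $V(y_0)>U(y_0)$.

For $\sigma>0$ we have $V_0>V$ on $\Sigma_\sigma$. Indeed, let $e$ be the value of $\n V$ on $\Sigma_\sigma$. Since $\alpha$ is strictly decreasing, $V(y_\sigma)-V(y_0)<e\cdot(y_\sigma-y_0)$. So $V(y)<V(y_0)+e\cdot(y-y_0)\le V_0(y)$ for $y\in\Sigma_\sigma$.

The inequality $Z(b_0)>Z_1$ says that $\int_0^2f(V(y_0)+\rho)\rho^m(2-\rho)^{n-1}d\rho<0$. Hence, for a small $\nu>0$ and $J_0=\rho^{m+\nu}(2+\nu-\rho)^{n-1}$, the function
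$$W_0(\rho)=-\frac1{J_0}\int_0^\rho\big(f(V(y_0)+\cdot)+\nu\big)J_0$$
is positive on $]0,2+\nu[$. It is $C^1$ up to $\rho=0$, where it vanishes.

If $\sigma_1>0$ is small, then in $T_{\sigma_1}$ we have $\rho<2+\nu$ and, where $\rho,t>0$,
$$\Delta\rho=\frac m\rho-(n-1)\frac{t_0-t}{\rho\,t}\le\frac{m+\nu}\rho-\frac{n-1}{2+\nu-\rho}=\frac{J_0'}{J_0}.$$
For $\rho$ below a constant depending on $\nu$, the inequality holds thanks to the term $\nu/\rho$. For the remaining $\rho$ it follows from $(t_0-t)/\rho\ge t_0/(2+\nu)$. This is true for small $\sigma_1$, because $(t_0-t)/\rho\ge t_0/2$ in $T_0$.

Fix $\nu'>0$ smaller than $\inf(V_0-U)$ and $\min_{\Sigma_{\sigma_1}}(V_0-V)$, and put
$$v_0=V(y_0)-\nu'+\int_0^\rho\frac{\Lambda W_0}{\sqrt{1+\Lambda^2W_0^2}}\qquad\hbox{in }T_{\sigma_1}.$$
Then $v_0\le V_0$, and $v_0\to V_0-\nu'$ uniformly as $\Lambda\to\infty$. Where $t>0$, the function $v_0$ is $C^2$ and
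$$\Lambda^{-1}\M v_0=W_0'+W_0\Delta\rho\le-f(V_0)-\nu<-f(v_0).$$
On $\{t=0\}$ we have $\partial_tv_0<0$, so no $C^1$ function of $x$ touches $v_0$ from below there.

For large $\Lambda$ we have $v_0<v$ on $\Sigma_0$ and $v<v_0$ on $\Sigma_{\sigma_1}$. Define $\bar v=v_0$ in $T_0$, $\bar v=\min(v_0,v)$ in $T_{\sigma_1}\setminus T_0$, and $\bar v=v$ elsewhere. Property 1 follows from the strict inequality \eqref{eq:super} and ellipticity. Properties 2 and 3 follow from Step 4 and from $\bar v\ge U+c$ in $T_{\sigma_1}$, since $\hat U-U$ is bounded for $|x|\ge1$.
\end{proof}

We need the following result of Bartnik and Simon \cite[Theorem 4.1, Corollaries 4.2 and 4.3]{BS}. Let $B$ be a ball, $g\in L^\infty(B)$, and let $\varphi$ be smooth with $|\n\varphi|<1$ in $\overline B$. Then the minimizer of $\int_B(1-\sqrt{1-|\n v|^2}-gv)$ among the $1$-Lipschitz functions equal to $\varphi$ on $\partial B$ belongs to $C^1(B)\cap W^{2,2}_{loc}(B)$, satisfies $|\n v|<1$ in $B$, and solves $-\M v=g$.

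\begin{proof}[Proof of Theorem \ref{th:1}]
Exchanging $(s,m)$ with $(t,n)$ replaces $\alpha_0,U,\hat U$ by $\frac\pi2-\alpha_0,-U,-\hat U$. After a change of sign, Proposition \ref{pr:bar} therefore also gives lower barriers $\underline u_\lambda$, with the symmetric properties.

Let $R\ge1$. On $\partial B_R$, the function $\hat U$ coincides with $\cos\alpha_0\sqrt{s^2+c}-\sin\alpha_0\sqrt{t^2+c'}$ for some constants $c,c'>0$, and the gradient of this function has norm less than $1$. By the direct method, $\E(\cdot\,;B_R)$ has minimizers among the $1$-Lipschitz functions with these boundary values. They form a compact set. This set is closed under taking maxima, because $\E(\max(u,v))+\E(\min(u,v))=\E(u)+\E(v)$. So there is a largest minimizer $u^R$, and it is doubly radial.

Since $|u|^{p+1}$ is convex, $u^R$ also minimizes the functional of Bartnik and Simon with $g=f(u^R)$. By their theorem and elliptic regularity, it is a classical solution in $B_R$.

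For large $\lambda$ we have $u^R<\bar u_\lambda$ in $\overline{B_R}$. As $\lambda$ decreases to $\lambda_0$, a first contact is excluded in the interior by property 1 and on the boundary by property 2. The same argument applies from below, so
$$\underline u_{\lambda_0}<u^R<\bar u_{\lambda_0}.$$
Hence $|u^R-U|\le C/(1+|x|)$, with $C$ independent of $R$.

As $U\le|x|\cos\alpha_0$, Lemma \ref{le:grad} applies on sufficiently large balls around any point. It keeps $|\n u^R|$ away from $1$ on compact sets, uniformly for large $R$. Along a sequence $R\to\infty$, $u^R$ therefore converges in $C^2_{loc}$ to a doubly radial solution $u$ of \eqref{P}, and $u=U+O(1/|x|)$.

Finally, let $u+\varphi$ be $1$-Lipschitz, with $\varphi$ supported in a closed ball $B$. For $0<\theta<1$ and large $R$ in our sequence, $u^R+\theta\varphi$ is $1$-Lipschitz, so $\E(u^R;B)\le\E(u^R+\theta\varphi;B)$. Letting $R\to\infty$ and then $\theta\to1$, we conclude that $u$ is a global minimizer.
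\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A. Azzollini, {\it On a prescribed mean curvature equation in Lorentz-Minkowski space}, J. Math. Pures Appl. 106 (2016), 1122--1140.

\bibitem{B} R. Bartnik, {\it Regularity of variational maximal surfaces}, Acta Math. 161 (1988), 145--181.

\bibitem{BS} R. Bartnik, L. Simon, {\it Spacelike hypersurfaces with prescribed boundary values and mean curvature}, Comm. Math. Phys. 87 (1982), 131--152.

\bibitem{BDG} E. Bombieri, E. De Giorgi, E. Giusti, {\it Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969), 243--268.

\bibitem{BDD} D. Bonheure, C. De Coster, A. Derlet, {\it Infinitely many radial solutions of a mean curvature equation in Lorentz-Minkowski space}, Rend. Istit. Mat. Univ. Trieste 44 (2012), 259--284.

\bibitem{CT} X. Cabr\'e, J. Terra, {\it Saddle-shaped solutions of bistable diffusion equations in all of $\R^{2m}$}, J. Eur. Math. Soc. 11 (2009), 819--843.

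\bibitem{DFSV} L. Damascelli, A. Farina, B. Sciunzi, E. Valdinoci, {\it Liouville results for $m$-Laplace equations of Lane-Emden-Fowler type}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1099--1119.

\bibitem{EG} L. C. Evans, W. Gangbo, {\it Differential equations methods for the Monge-Kantorovich mass transfer problem}, Mem. Amer. Math. Soc. 137 (1999), no. 653.

\bibitem{F} A. Farina, {\it On the classification of solutions of the Lane-Emden equation on unbounded domains of $\RN$}, J. Math. Pures Appl. 87 (2007), 537--561.

\bibitem{FSV} A. Farina, B. Sciunzi, E. Valdinoci, {\it Bernstein and De Giorgi type problems: new results via a geometric approach}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 7 (2008), 741--791.

\bibitem{GNW} C. Gui, W.-M. Ni, X. Wang, {\it On the stability and instability of positive steady states of a semilinear heat equation in $\R^n$}, Comm. Pure Appl. Math. 45 (1992), 1153--1181.

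\bibitem{HS} R. Hardt, L. Simon, {\it Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. 362 (1985), 102--129.

\bibitem{JL} D. D. Joseph, T. S. Lundgren, {\it Quasilinear Dirichlet problems driven by positive sources}, Arch. Rational Mech. Anal. 49 (1973), 241--269.

\bibitem{LWW} Y. Liu, K. Wang, J. Wei, {\it Global minimizers of the Allen-Cahn equation in dimension $n\ge8$}, J. Math. Pures Appl. 108 (2017), 818--840.

\bibitem{L} H. Luo, {\it Uniqueness and nondegeneracy of positive finite-energy solutions to the pure-power Born-Infeld equation}, arXiv:2611.13735.

\bibitem{MWWY} X.-N. Ma, T. Wu, W. Wu, B. Yu, {\it Liouville rigidity and universal spacelikeness estimates for a Lorentzian prescribed mean curvature equation}, arXiv:2608.07231.

\bibitem{SZ} P. Sternberg, K. Zumbrun, {\it A Poincar\'e inequality with applications to volume-constrained area-minimizing surfaces}, J. Reine Angew. Math. 503 (1998), 63--85.

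\bibitem{W} G. S. Weiss, {\it A homogeneity improvement approach to the obstacle problem}, Invent. Math. 138 (1999), 23--50.

\bibitem{X} F. Xu, {\it Liouville theorems for stable solutions to the mean curvature equation}, arXiv:2610.14652.

\end{thebibliography}

\end{document}
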